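\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumpt}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Normal Approximation for\\ Studentized Maximum Mean Discrepancy in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum Mean Discrepancy (MMD) is a standard basis for two sample tests. Gao and Shao showed that a studentized sample MMD is asymptotically standard normal under the null as the dimension and the sample sizes diverge, and they gave a Berry--Esseen bound in terms of a kernel moment of order $2+2\tau$, $0<\tau\le1$. We give a short proof of both theorems. It consists of an orthogonal projection, a leave-one-out identity and two elementary lemmas, and its only imported result is the textbook bound on the solution of Stein's equation. No martingale limit theorem, spectral expansion or U-statistic moment inequality is used. The argument improves the exponent in the bound from $1/(3+2\tau)$ to $1/(2+2\tau)$ and gives a numerical constant. Additionally, we obtain brief proofs of the explicit rate for weakly dependent coordinates and of the general power theorem, the latter under fewer conditions.
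\end{abstract}

\section{Introduction}\label{Sec:Intro}

The two sample problem asks whether two sets of observations have a common law. Formally, we observe independent samples $X_1,\dots,X_n$ from $P_1$ and $Y_1,\dots,Y_m$ from $P_2$ in $\R^p$, and we test $H_0:P_1=P_2$. Two popular tests use the maximum mean discrepancy (MMD, hereafter) [\cite{gretton}] and the energy distance [\cite{szekely04}], which is a particular MMD [\cite{sejdinovic}]. For fixed $p$ their null limits are weighted sums of centered chi-square variables with unknown weights; see \cite{liu26} for sharp rates in that regime.

When $p$ grows, the limit can be normal. High-dimensional MMD tests have been studied by \cite{zhu}, \cite{chakraborty}, \cite{yan} and \cite{huang}. The result that concerns us is due to \cite{gaoshao}, who studentized the sample MMD with a variance estimate computed from the pooled sample. Their main result is a central limit theorem (CLT, hereafter) under the null for a general kernel and without a model for the data, together with a Berry--Esseen bound. These are Theorems 16 and 17 of their paper.

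Their proof follows the martingale route of \cite{hall} and \cite{gao21}. The numerator is treated by a two-sample Hoeffding decomposition, Mercer's theorem, the martingale bound of \cite{haeusler}, and the inequalities of Rosenthal and von Bahr--Esseen. The denominator is expanded into five U-statistics of order four, for which a separate moment inequality is developed.

Stein's method offers another route to degenerate U-statistics. Work in this direction includes \cite{rinott} on weighted U-statistics, the quantitative versions of the theorem of \cite{dejong} by \cite{doblerpeccati}, \cite{privault} and \cite{dobler}, and the related bounds of \cite{shaozhang}, \cite{liu25} and \cite{imai}. The quantitative de Jong theorems give sharp rates, but they are substantial results in their own right, they are expressed through fourth moments, and they concern a nonrandom normalization. To reach the theorem of Gao and Shao from them, one would still have to treat $\tau<1$ and the denominator.

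In this article we prove the theorem directly. Three points make the proof short. First, the variance estimate is the mean square of a projection of orthonormal variables, so a dimension count replaces the expansion into U-statistics. Second, we delete one observation at a time instead of revealing the observations in order. Each deletion leaves a single sum $S_i$ to study, and splitting $S_i^2$ into diagonal and off-diagonal parts yields both estimates that we need. Lastly, we only ask for errors to be small in $L^1$. One truncation lemma then handles the numerator and the denominator for every $\tau$.

The ingredients have known sources. The projection form of the statistic (Proposition~\ref{Prop:proj}) is essentially that of \cite{zhang26}, who builds on the $\mathcal U$-centering of \cite{szekely14}; we include its short proof. The leave-one-out identity is a standard device in Stein's method. The closest precedent for our use of it is Theorem 6.3 of \cite{privault}, which involves the same sums $S_i$ through their conditional variances and fourth moments. The cycle moment $G$ below goes back to \cite{hall}, and truncation is the classical proof of the weak law. Our contribution is to combine these into a complete elementary proof for the studentized statistic, with a better exponent.

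Section~\ref{Sec:MMD} recalls the sample MMD. Section~\ref{Sec:Theory} states the results, and Section~\ref{Sec:Discussion} concludes. Proofs are in Appendix~\ref{App:main} and the lemmas are in Appendix~\ref{App:aux}. The whole proof of the main theorems is contained in Appendices~\ref{App:proj}--\ref{App:BE} and~\ref{App:aux}.

Throughout, $n,m\ge2$, $N=n+m$ and $\nu=\min(n,m)$. We fix $0<\tau\le1$ and put $q=1+\tau$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $\Phi,\phi$ for the standard normal distribution function and density. The kernel and the distributions may depend on $n,m,p$.

\section{Maximum Mean Discrepancy and Its Centered Kernel}\label{Sec:MMD}

Let $k$ be a symmetric measurable function on $\R^p\times\R^p$ with constant diagonal $k(x,x)=a_0$. This includes the kernels for which \cite{gaoshao} define their statistic, such as $|x-y|$ and the negatives of the Gaussian and Laplacian kernels. The population discrepancy is $\ce=\E h$, where
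\[
h=h(X_1,X_2,Y_1,Y_2)=\frac12\sum_{i,j=1}^2k(X_i,Y_j)-k(X_1,X_2)-k(Y_1,Y_2).
\]
The sample MMD $\ce_{n,m}$ is the average of $h$ over all pairs of $X$'s and all pairs of $Y$'s. With the pooled sample $(Z_1,\dots,Z_N)=(X_1,\dots,X_n,Y_1,\dots,Y_m)$ and $a_{ij}=k(Z_i,Z_j)$, it reads
\[
\ce_{n,m}=\sum_{i<j}\iota_{ij}a_{ij},\qquad
\iota_{ij}=\begin{cases}
-2/\{n(n-1)\},& i<j\le n,\\
2/(nm),& i\le n<j,\\
-2/\{m(m-1)\},& n<i<j.
\end{cases}
\]

Fix $0<\rho<1$ and let $Z,Z'$ be independent with law $P=\rho P_1+(1-\rho)P_2$. Under the null, $P$ is the common law of the observations. Assume $\E k^2(Z,Z')<\infty$, put $\tilde k=k-\E k(Z,Z')$, and define
\begin{equation}\label{Equ:d}
d(x,y)=\tilde k(x,y)-\E\tilde k(x,Z)-\E\tilde k(Z,y),\qquad
\eta(x,y)=\E[d(Z,x)d(Z,y)].
\end{equation}
We write $d_{ij}=d(Z_i,Z_j)$ and
\[
V=\E d^2(Z,Z'),\qquad G=\E\eta^2(Z,Z'),
\]
and we assume $V>0$. Under the null, Fubini's theorem gives $G=\E[d_{12}d_{13}d_{24}d_{34}]$. Thus $V$ and $G$ are the quantities denoted by $\mathcal V_k^2(Z)$ and $\E[g^k(Z_1,Z_2,Z_3,Z_4)]$ in \cite{gaoshao}.

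Both $d$ and $\eta$ integrate to zero in each argument. Under the null the variables $d_{ij}$, $i<j$, are therefore orthogonal, and so are the $\eta(Z_i,Z_j)$, $i<j$. Indeed, of two distinct pairs, one contains an index that the other lacks, and we may integrate over that observation first.

\section{Studentized Statistic and Its Asymptotic Theory}\label{Sec:Theory}

\subsection{Studentized Statistic}

Let $r_i=\sum_{j=1}^Na_{ij}$ and $r=\sum_{i=1}^Nr_i$. The variance estimate of \cite{gaoshao} is
\[
\hV=\frac{1}{N(N-3)}\sum_{i\ne j}A_{ij}^2-\frac{a_0^2}{(N-1)(N-3)},\qquad
A_{ij}=a_{ij}-\frac{r_i+r_j}{N-2}+\frac{r}{(N-1)(N-2)},
\]
and their statistic is
\[
T=\frac{\ce_{n,m}}{\sqrt{c_{n,m}\hV}},\qquad c_{n,m}=\frac2{n(n-1)}+\frac4{nm}+\frac2{m(m-1)}.
\]
We set $T=0$ when $\hV=0$.

Regard a symmetric array $(b_{ij})_{i\ne j}$ as a vector in $\R^M$, $M=\binom N2$, with $\langle b,b'\rangle=\sum_{i<j}b_{ij}b'_{ij}$. Let $\Pi$ be the orthogonal projection onto the space $\mathcal H$ of arrays whose row sums all vanish, and let $\bd=(d_{ij})$.

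\begin{proposition}\label{Prop:proj}
The space $\mathcal H$ has dimension $D=M-N=N(N-3)/2$. Moreover $\iota\in\mathcal H$, $|\iota|^2=c_{n,m}$, and under both the null and the alternative,
\[
\ce_{n,m}=\langle\iota,\bd\rangle,\qquad \hV=|\Pi\bd|^2/D.
\]
\end{proposition}

\subsection{Asymptotic Distribution}

All our null results are governed by two scale-free numbers,
\[
\lambda=\frac{\|d^2(Z,Z')\|_q}{\nu^{\tau/q}\,V},\qquad \kappa=\frac{\sqrt G}{V}.
\]
Since $\|d^2(Z,Z')\|_q\ge V$ and $\tau/q\le1/2$, we always have
\begin{equation}\label{Equ:lower}
\lambda\ge\nu^{-1/2}.
\end{equation}
We first record that the studentizer is ratio-consistent when $\lambda\to0$.

\begin{proposition}\label{Prop:ratio}
Under the null, $\E|\hV/V-1|\le8\lambda$.
\end{proposition}

The two conditions in the CLT of \cite{gaoshao} say that the two terms of
\[
B=\frac{\E|\tilde k(Z,Z')|^{2+2\tau}}{N^\tau V^{1+\tau}}+\frac{G^{(1+\tau)/2}}{V^{1+\tau}}
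\]
tend to zero. The following is their theorem, without its additional assumption $\E k^4(Z,Z')<\infty$.

\begin{theorem}\label{Thm:clt}
Suppose that the null holds, $n/N\to\rho$, and $B\to0$ for some $0<\tau\le1$ as $N,p\to\infty$. Then $T\to^d\mathcal N(0,1)$.
\end{theorem}

\subsection{Rate of Convergence}

Theorem~\ref{Thm:clt} is a consequence of a finite-sample bound.

\begin{theorem}\label{Thm:BE}
Under the null, for all $n,m\ge2$, all $p$ and all $0<\tau\le1$,
\begin{equation}\label{Equ:BE}
\sup_{x\in\R}|\Prob(T\le x)-\Phi(x)|\le10\sqrt{\lambda+\kappa}\le32\,(N/\nu)^{1/4}B^{1/(2+2\tau)}.
\end{equation}
\end{theorem}

The bound of \cite{gaoshao} is $C(\rho,\tau)B^{1/(3+2\tau)}$, under the assumption $n/N\to\rho$. It follows from \eqref{Equ:BE}, because $N/\nu\to1/\min(\rho,1-\rho)$, the exponent may be lowered when $B\le1$, and there is nothing to prove when $B>1$.

\begin{remark}
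In both proofs $\rho$ enters only through a bound on $N/\nu$, and a bound in terms of $B$ cannot avoid this dependence. Take $k(x,y)=\mathbb I\{x\ne y\}$, let $P$ be uniform on $L$ points, fix $n=2$ and let $m\to\infty$. Then $B\to(L-1)^{-q/2}$, which is small for large $L$, while $T$ converges to the two-valued variable $-d_{12}/\sqrt V$. The first inequality in \eqref{Equ:BE} needs no balance between $n$ and $m$.
\end{remark}

To make the rate explicit for radial kernels, let $t_0^2=\E|Z-Z'|^2$ and let $\Sigma$ be the covariance matrix of $Z=(z_1,\dots,z_p)^\top$.

\begin{assumpt}\label{Assumpt}
For a constant $K$ and an integer $1\le\alpha<p$:
\begin{enumerate}[label=(\roman*)]
\item $k(x,y)=f(|x-y|)$, where $f$ is twice differentiable on $[0,\infty)$, $f'(t_0)\ne0$ and $t_0\sup|f''|\le K|f'(t_0)|$;
\item for every $j$, $(z_i)_{i\le j}$ is independent of $(z_i)_{i>j+\alpha}$, and $\E z_j^{16}\le K$;
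\item $t_0^2\ge p/K$ and $\|\Sigma\|_F^2\ge\alpha p/K$.
\end{enumerate}
\end{assumpt}

These conditions follow from the parts of Assumptions 1 and 2 of \cite{gaoshao} used in the proof of their Proposition 19. That result has exponent $1/5$ and assumes seven derivatives and $128$ moments.

\begin{proposition}\label{Prop:explicit}
Under the null and Assumption~\ref{Assumpt},
\[
\sup_{x\in\R}|\Prob(T\le x)-\Phi(x)|\le C(K)\Big(\frac1\nu+\frac\alpha p\Big)^{1/4}.
\]
\end{proposition}

\subsection{Power Analysis}

Theorem 20 of \cite{gaoshao} gives asymptotic power one under five limit conditions and a rate for $n/N-\rho$. Three of the conditions, and the rate, serve to make $\hV$ ratio-consistent under the alternative. Only an upper bound on $\hV$ is needed, however, and a projection cannot increase a norm. The other two conditions therefore suffice.

\begin{theorem}\label{Thm:power}
Suppose that $n/N\to\rho$, $N\ce^2/\E h^2\to\infty$ and $N\ce/\sqrt V\to\infty$. Then $\Prob(T>C)\to1$ for every $C>0$.
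\end{theorem}

\section{Discussion}\label{Sec:Discussion}

We have derived the null CLT and the Berry--Esseen bound for the studentized sample MMD from Stein's equation and elementary moment calculations. The proof of Theorem~\ref{Thm:BE} uses neither the Euclidean structure of the data nor any definiteness of the kernel, so it applies on any measurable space. We do not claim that the rate is optimal. The square root in \eqref{Equ:BE} comes from the final smoothing step, and the results of \cite{privault} for nonrandom normalizations suggest that a longer argument could remove it, at least when $\tau=1$.

\appendix

\section{Proofs of the Main Results}\label{App:main}

In Appendices~\ref{App:ratio}, \ref{App:BE} and~\ref{App:aux} the null holds and $\lambda<\infty$, since otherwise the bounds are trivial. There we also divide $k$ by $\sqrt V$, which does not change $T$, $\hV/V$, $\lambda$, $\kappa$ or $B$. Thus
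\begin{equation}\label{Equ:norm}
V=1,\qquad \|d_{12}^2\|_q=\nu^{\tau/q}\lambda,\qquad G=\kappa^2.
\end{equation}

\subsection{Proof of Proposition \ref{Prop:proj}}\label{App:proj}

Call an array additive if it has the form $(u_i+u_j)$. The additive arrays form a space of dimension $N$, because $N\ge3$. Its orthogonal complement is $\mathcal H$, because $\langle b,(u_i+u_j)\rangle=\sum_iu_i\sum_{j\ne i}b_{ij}$. Hence $\dim\mathcal H=D$.

Each row of $\iota$ sums to $2/n-2/n=0$ or $2/m-2/m=0$, and summing squares over the three blocks gives $|\iota|^2=c_{n,m}$. By \eqref{Equ:d} the array $a-\bd$ is additive, so $\ce_{n,m}=\langle\iota,a\rangle=\langle\iota,\bd\rangle$.

The array $A-\bd$ is additive too, and
\[
\sum_{j\ne i}A_{ij}=r_i-a_0-\frac{(N-2)r_i+r}{N-2}+\frac r{N-2}=-a_0.
\]
Therefore $A$ is the orthogonal sum of $\Pi\bd$ and the constant array $-a_0/(N-1)$. Since $M/D=(N-1)/(N-3)$,
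\[
\frac1{N(N-3)}\sum_{i\ne j}A_{ij}^2=\frac{|A|^2}{D}=\frac{|\Pi\bd|^2}D+\frac{a_0^2}{(N-1)(N-3)}.\tag*{$\square$}
\]

\subsection{Proof of Proposition \ref{Prop:ratio}}\label{App:ratio}

The entries of $\bd$ are orthonormal, so $\E|\bd|^2=M$ and $\E|\Pi\bd|^2=\operatorname{tr}\Pi=D$. Thus $\hV$ and $\overline V=|\bd|^2/M$ both have mean one. Both are at least $|\Pi\bd|^2/M$, whose mean is $1-2/(N-1)$. By the triangle inequality and \eqref{Equ:lower},
\[
\E|\hV-\overline V|\le\frac4{N-1}\le\frac4\nu\le4\lambda.
\]
Now $\overline V$ is the average of the $d_{ij}^2$. Terms with disjoint index pairs are independent, and a given pair meets a fraction $(2N-3)/M\le4/N$ of all pairs. Lemma~\ref{Lemma:lln} gives $\E|\overline V-1|\le4\lambda$. \hfill$\square$

\subsection{Proof of Theorem \ref{Thm:clt} and Theorem \ref{Thm:BE}}\label{App:BE}

Put $w=\iota/|\iota|$ and $W=\langle w,\bd\rangle$, so that $T=W/\hV^{1/2}$ when $\hV>0$. Define
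\[
S_i=\sum_{j\ne i}w_{ij}d_{ij},\qquad s_i^2=\E S_i^2=\sum_{j\ne i}w_{ij}^2,\qquad W_i=W-S_i.
\]
Then $\sum_iS_i=2W$ and $\sum_is_i^2=2$. The value of $s_i$ is the same throughout each sample, and each value in a row of $w$ occurs at least $\nu-1\ge\nu/2$ times in that row. Hence
\begin{equation}\label{Equ:weights}
s_i^2\le2/\nu,\qquad w_{ij}^2/s_i^2\le2/\nu,
\end{equation}
and Lemma~\ref{Lemma:row} applies to $S_i/s_i$.

\medskip\noindent\emph{Step 1: the numerator.}
Let $\chi$ be $1$-Lipschitz and let $\psi$ be as in Lemma~\ref{Lemma:stein}, so that $|\psi'(x+y)-\psi'(x)|\le2\min(1,|y|)$. Let $\E_i$ denote integration over $Z_i$ alone. Since $W_i$ does not involve $Z_i$ and $\E_iS_i=0$, we have $\E[S_i\psi(W_i)]=0$. Consequently,
\begin{align*}
\E[S_i\psi(W)-s_i^2\psi'(W)]
={}&\E\big[S_i\{\psi(W)-\psi(W_i)-S_i\psi'(W_i)\}\big]\\
&+\E\big[(\E_iS_i^2-s_i^2)\psi'(W_i)\big]+s_i^2\,\E\big[\psi'(W_i)-\psi'(W)\big]\\
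=:{}&I_1+I_2+I_3.
\end{align*}
For $I_1$ we use H\"older's inequality with exponents $q$ and $q/\tau\ge2$, noting that $\min(1,|y|)^{q/\tau}\le y^2$. With Lemma~\ref{Lemma:row}, \eqref{Equ:weights} and \eqref{Equ:lower}, we obtain
\begin{align*}
|I_1|&\le2\,\E[S_i^2\min(1,|S_i|)]\le2\|S_i^2\|_q\,(s_i^2)^{\tau/q}\le6s_i^2\,\nu^{\tau/q}\lambda\,(2/\nu)^{\tau/q}\le9\lambda s_i^2,\\
|I_2|&\le\E|\E_iS_i^2-s_i^2|\le(4\lambda+2\kappa)s_i^2,\\
|I_3|&\le2s_i^2\,\E|S_i|\le2s_i^3\le3\lambda s_i^2.
\end{align*}
Summing over $i$ and dividing by two gives, for a standard normal $\xi$,
\begin{equation}\label{Equ:wass}
|\E\chi(W)-\E\chi(\xi)|=|\E[W\psi(W)-\psi'(W)]|\le16\lambda+2\kappa.
\end{equation}

\medskip\noindent\emph{Step 2: studentization.}
Let $\eps=5\sqrt{\lambda+\kappa}$. We may assume $\eps\le1/2$, as otherwise the first bound in \eqref{Equ:BE} exceeds one. The indicator of $(-\infty,y]$ lies between two ramp functions of slope $-1/\eps$, which fall from $1$ to $0$ on $[y-\eps,y]$ and on $[y,y+\eps]$. Since $\phi\le1/2$, \eqref{Equ:wass} yields
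\[
\sup_y|\Prob(W\le y)-\Phi(y)|\le(16\lambda+2\kappa)/\eps+\eps/2.
\]
By Proposition~\ref{Prop:ratio}, outside an event of probability at most $8\lambda/\eps$ we have $|\hV^{1/2}-1|\le|\hV-1|\le\eps$. In that case
\[
W\le x-\eps|x|\ \Longrightarrow\ T\le x\ \Longrightarrow\ W\le x+\eps|x|.
\]
Finally, $|\Phi(x\pm\eps|x|)-\Phi(x)|\le\eps|x|\phi(x/2)\le2\phi(1)\eps\le\eps/2$. Adding the three errors,
\[
\sup_x|\Prob(T\le x)-\Phi(x)|\le(24\lambda+2\kappa)/\eps+\eps\le10\sqrt{\lambda+\kappa}.
\]

\medskip\noindent\emph{Step 3: comparison with $B$.}
By \eqref{Equ:d} and Jensen's inequality, $\|d_{12}\|_{2q}\le3\|\tilde k(Z,Z')\|_{2q}$. Hence $\lambda\le9(N/\nu)^{1/2}B^{1/q}$, and clearly $\kappa\le B^{1/q}$. As $10^{3/2}<32$, the second bound in \eqref{Equ:BE} follows. Under the assumptions of Theorem~\ref{Thm:clt} it tends to zero. \hfill$\square$

\subsection{Proof of Proposition \ref{Prop:explicit}}

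We bound $\lambda$ and $\kappa$ with $\tau=1$, writing $\lesssim$ for inequalities up to a factor that depends only on $K$. We may assume that $\E Z=0$, and that $\alpha/p$ is smaller than any prescribed constant depending on $K$. Since $\lambda$ and $\kappa$ do not change when $k$ is multiplied by a nonzero constant, we may also take $f'(t_0)=2t_0$. Taylor's theorem for $f(t)-t^2$ at $t_0$ then gives
\[
f(t)=\text{const}+t^2+\theta(t),\qquad |\theta(t)|\le(K+1)(t-t_0)^2\le(K+1)(t^2-t_0^2)^2/t_0^2.
\]
Therefore $d(x,y)=-2x^\top y+e(x,y)$, where $e$ is obtained from $\theta(|x-y|)$ by the centering \eqref{Equ:d}.

A sum of $\ell$ independent centered variables with bounded eighth moments has $L^8$ norm $\lesssim\sqrt\ell$, as one sees by expanding the eighth power. Splitting the coordinates into their $\alpha+1$ residue classes modulo $\alpha+1$, we get
\[
\big\||Z-Z'|^2-t_0^2\big\|_8+\|Z^\top Z'\|_8\lesssim(\alpha+1)\sqrt{p/(\alpha+1)}\lesssim\sqrt{\alpha p}.
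\]
Thus $\|e(Z,Z')\|_4\le4\|\theta(|Z-Z'|)\|_4\lesssim\alpha$. It follows that
\[
\|d(Z,Z')\|_4\lesssim\sqrt{\alpha p},\qquad \sqrt V\ge2\|\Sigma\|_F-\|e(Z,Z')\|_2\gtrsim\sqrt{\alpha p},
\]
so $\lambda\lesssim\nu^{-1/2}$.

Let $\mathcal D$ be the integral operator on $L^2(P)$ with kernel $d$. The operator with kernel $x^\top y$ has norm $\|\Sigma\|_{\rm op}$, which is $\lesssim\alpha$ because $\Sigma$ is banded with bounded entries. Hence $\|\mathcal D\|_{\rm op}\le2\|\Sigma\|_{\rm op}+\|e(Z,Z')\|_2\lesssim\alpha$. Since $\eta$ is the kernel of $\mathcal D^2$, we have $\sqrt G=\|\mathcal D^2\|_{\rm HS}\le\|\mathcal D\|_{\rm op}\sqrt V$, and so $\kappa\lesssim\sqrt{\alpha/p}$. Theorem~\ref{Thm:BE} now gives the claim. \hfill$\square$

\subsection{Proof of Theorem \ref{Thm:power}}

For $i\ne j$ the law of $(Z_i,Z_j)$ is at most $\min(\rho,1-\rho)^{-2}\,P\otimes P$. By Proposition~\ref{Prop:proj} and $M/D\le3$,
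\[
\E\hV\le\E|\bd|^2/D\le3V/\min(\rho,1-\rho)^2.
\]
As $c_{n,m}=O(N^{-2})$, we obtain $(c_{n,m}\hV)^{1/2}=O_p(\sqrt V/N)=o_p(\ce)$.

Next, $\ce_{n,m}$ is an average of copies of $h$, and a given copy shares an observation with a fraction at most $4/n+4/m$ of them. So $\operatorname{Var}(\ce_{n,m})\le8\,\E h^2/\nu=o(\ce^2)$, and $\ce_{n,m}/\ce\to^p1$. Since $\ce_{n,m}=\langle\iota,\Pi\bd\rangle$, we have $\hV>0$ whenever $\ce_{n,m}>0$. Hence $T\to^p\infty$. \hfill$\square$

\section{Auxiliary Lemmas}\label{App:aux}

The first lemma is the standard estimate for Stein's equation; see \citet[Lemma 2.4]{cgs}.

\begin{lemma}\label{Lemma:stein}
Let $\chi:\R\to\R$ be $1$-Lipschitz and let $\xi$ be standard normal. There is a bounded function $\psi$ with $\psi'(x)-x\psi(x)=\chi(x)-\E\chi(\xi)$ such that $|\psi'|\le1$ and $\psi'$ is $2$-Lipschitz.
\end{lemma}

\begin{lemma}\label{Lemma:lln}
Let $(U_a)$ be finitely many identically distributed nonnegative variables with $\E U_a=1$ and $\|U_a\|_q\le\nu^{\tau/q}\lambda$, and let the weights $\pi_a\ge0$ sum to one. Suppose that $\sum\pi_a\pi_b\le4/\nu$, where the sum runs over the ordered pairs $(a,b)$ for which $U_a$ and $U_b$ are not independent. Then $\E|\sum_a\pi_aU_a-1|\le4\lambda$.
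\end{lemma}

\begin{proof}
Let $U_a'=U_a\mathbb I\{U_a\le\nu\lambda\}$ and $U_a''=U_a-U_a'$. From $\E U_a^{1+\tau}\le\nu^\tau\lambda^{1+\tau}$ we get
\[
\E(U_a')^2\le(\nu\lambda)^{1-\tau}\E U_a^{1+\tau}\le\nu\lambda^2,\qquad
\E U_a''\le(\nu\lambda)^{-\tau}\E U_a^{1+\tau}\le\lambda.
\]
So $\sum\pi_aU_a'$ has variance at most $4\lambda^2$, and $\sum\pi_aU_a''$ is nonnegative with mean at most $\lambda$. Each is therefore within $2\lambda$ of its mean in $L^1$.
\end{proof}

\begin{lemma}\label{Lemma:row}
Assume the null and \eqref{Equ:norm}. Fix $i$, and let $S=\sum_{j\ne i}b_jd_{ij}$ with $\sum_jb_j^2=1$ and $\max_jb_j^2\le2/\nu$. Then
\[
\E|\E_iS^2-1|\le4\lambda+2\kappa,\qquad \|S^2\|_q\le3\nu^{\tau/q}\lambda.
\]
\end{lemma}

\begin{proof}
With all indices different from $i$, write
\[
S^2=Q+R,\qquad Q=\sum_jb_j^2d_{ij}^2,\qquad R=2\sum_{j<l}b_jb_l\,d_{ij}d_{il}.
\]
We use twice that $4\sum_{j<l}b_j^2b_l^2\le2$, and twice that $\|\eta(Z,Z)\|_q\le\|d_{12}^2\|_q$, which is Jensen's inequality.

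First integrate over $Z_i$. Then $\E_iQ=\sum_jb_j^2\eta(Z_j,Z_j)$ is a weighted average of independent variables with mean one, and $\sum_jb_j^4\le2/\nu$. So Lemma~\ref{Lemma:lln} gives $\E|\E_iQ-1|\le4\lambda$. The terms of $\E_iR=2\sum_{j<l}b_jb_l\eta(Z_j,Z_l)$ are orthogonal, so $\E(\E_iR)^2\le2\kappa^2$. This proves the first bound.

Now hold $Z_i$ fixed instead. The $d_{ij}$ are then independent and centered with variance $\eta(Z_i,Z_i)$, so the terms of $R$ are orthogonal and $\E[R^2\mid Z_i]\le2\eta(Z_i,Z_i)^2$. Since $q\le2$, it follows that $\|R\|_q\le\sqrt2\,\|\eta(Z_i,Z_i)\|_q\le\sqrt2\,\|d_{12}^2\|_q$. Minkowski's inequality gives $\|Q\|_q\le\|d_{12}^2\|_q$, and the second bound follows.
\end{proof}

\end{document}
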